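\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Products of mixing matrices]{Limit theorems for products of mixing invertible matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of stationary elements of $GL_d(\R)$ under mixing conditions alone, with no positivity, irreducibility or Markov assumption. Under $\phi$-mixing, at any rate, we obtain exponential deviation bounds for bounded sequences and complete convergence under polynomial moments. If the top Lyapunov exponent is simple, the central limit theorem holds under the conditions of Ibragimov's theorem for real variables. Under $\beta$-mixing both conclusions fail, at every subexponential mixing rate.
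\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_n)_{n\in\Z}$ be a strictly stationary and ergodic sequence with values in $G:=GL_d(\R)$. We use the euclidean norm on $\R^d$ and the associated operator norm, and we put
$$
A_n:=Y_n\cdots Y_1\, ,\qquad S_n:=\log\|A_n\|\, ,\qquad X_n:=\log N(Y_n)\, ,
$$
where $N(M):=\max(\|M\|,\|M^{-1}\|)$. The sequence is said to have a moment of order $p$ if $\E(X_0^p)<\infty$, and to be bounded if $X_0$ is. Under a moment of order $1$, the theorem of Furstenberg and Kesten \cite{FK} provides numbers $\lambda_1\ge\dots\ge\lambda_d$, the Lyapunov exponents, such that
$$
\frac1n\log\|\wedge^iA_n\|\longrightarrow\lambda_1+\dots+\lambda_i\qquad\text{$\P$-a.s.}
$$
We often write $\lambda$ for $\lambda_1$.

For sums of real variables, the law of large numbers is complemented by deviation bounds and by the central limit theorem (CLT) as soon as the summands mix well enough. We ask whether the same is true of $S_n$.

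For \emph{positive} matrices the CLT under mixing goes back to \cite{FK}, and Hennion \cite{H97} obtained it under the mixing hypotheses that are usual for real variables. In that case the contraction of the positive cone is available whatever the dependence.

For \emph{invertible} matrices, contraction has to come from the randomness, and the known results rely on a particular dependence structure. In the independent case, under irreducibility assumptions, the CLT is due to Le Page \cite{LP} and Guivarc'h and Raugi \cite{GR} with an exponential moment, and to Benoist and Quint \cite{BQ} with a moment of order $2$. Following Aoun and Guivarc'h \cite{AG}, Barrientos and Malicet \cite{BM} have recently replaced irreducibility by $\lambda_1>\lambda_2$, with an exponential moment. Products driven by a Markov chain are treated by Bougerol \cite{Bou} and Duarte and Klein \cite{DK} under irreducibility, and by Pastur and Shamis \cite{PS} for Schr\"odinger matrices. Over a Gibbs measure, Park and Piraino \cite{PP} proved the CLT for typical fiber-bunched cocycles. The result closest to our first theorem is that of Gou\"ezel and Stoyanov \cite[Theorem 1.5(4)]{GSt}: every locally constant cocycle over a Gibbs measure has exponential deviation bounds. To our knowledge, the question has remained open for general mixing sequences, and even for $1$-dependent ones.

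We show that the answer depends on the kind of mixing. It is positive for $\phi$-mixing sequences (Theorems \ref{LD} and \ref{CLT}), and negative for $\beta$-mixing sequences at any subexponential rate (Theorem \ref{counter}).

The main step is Proposition \ref{growth}. It adapts an argument of Furstenberg and Kifer \cite{FKi} (see also \cite{H84}), who factor out the largest deterministic invariant subspace of slow growth. Here that subspace has to be random, and it need not be a function of the matrices. We look for it in all stationary extensions of the probability space in which the future of $(Y_n)$ is no more predictable than it was.

The results are stated in Section \ref{Sec:results}. Sections \ref{Sec:aux} to \ref{Sec:glue} contain the tools, from which the theorems are deduced in Section \ref{Sec:proofs}. Some proofs are postponed to Section \ref{Sec:inter}, and Section \ref{Sec:ext} gives a few complements.

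\section{Results}\label{Sec:results}

Let $\F_n:=\sigma(Y_i,\,i\le n)$. For $n\ge1$, the uniform mixing coefficient is
$$
\phi(n):=\sup\big\{|\P(B|A)-\P(B)|\,:\,A\in\F_0,\ \P(A)>0,\ B\in\sigma(Y_i,\,i\ge n)\big\}\, .
$$
The distance between two probability measures will always be the total variation distance $\sup_B|\nu(B)-\nu'(B)|$. The coefficient $\beta(n)$ is the distance between the joint law of $((Y_i)_{i\le0},(Y_i)_{i\ge n})$ and the product of its two marginals. The sequence is $\phi$-mixing if $\phi(n)\to0$, and $\beta$-mixing if $\beta(n)\to0$. One has $\beta(n)\le\phi(n)$, and either property implies ergodicity (see \cite{Br}).

\begin{theo}\label{LD}
Let $(Y_n)$ be a stationary $\phi$-mixing sequence in $G$ with a moment of order $1$, and let $\eps>0$.
\begin{itemize}
\item[$(i)$] For every $K>0$ there exist $C,c>0$ such that, for every $n\ge1$,
$$
\P\Big(|S_n-n\lambda|>\eps n+\sum_{t=1}^n(X_t-K)^+\Big)\le Ce^{-cn}\, .
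$$
\item[$(ii)$] If the sequence is bounded, then $\P(|S_n-n\lambda|>\eps n)\le Ce^{-cn}$ for some $C,c>0$.
\item[$(iii)$] If it has a moment of order $p>1$, then
$$
\sum_{n\ge1}n^{p-2}\,\P(|S_n-n\lambda|>\eps n)<\infty\, .
$$
\end{itemize}
\end{theo}

\noindent{\bf Remark.} There is no condition on the mixing rate or on the exponents. The theorem covers all $m$-dependent sequences, and all measurable functions of finitely many consecutive states of a uniformly ergodic Markov chain. Gibbs measures of H\"older potentials on mixing subshifts of finite type are $\phi$-mixing, so that $(ii)$ contains \cite[Theorem 1.5(4)]{GSt} for these subshifts.

\begin{theo}\label{CLT}
Let $d\ge2$, and let $(Y_n)$ be a stationary sequence in $G$ with a moment of order $2$, such that
\begin{equation}\label{rate}
\sum_{i\ge0}\phi(2^i)^{1/2}<\infty\, .
\end{equation}
If $\lambda_1>\lambda_2$, then $n^{-1}\E((S_n-n\lambda)^2)$ converges to some $\sigma^2\in[0,\infty)$, and $n^{-1/2}(S_n-n\lambda)$ converges in distribution to ${\mathcal N}(0,\sigma^2)$.
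\end{theo}

\noindent{\bf Remark.} A second moment and \eqref{rate} are the conditions under which Ibragimov's theorem \cite{I75} gives the CLT for real $\phi$-mixing variables. Condition \eqref{rate} holds if $\phi(n)=O((\log n)^{-a})$ with $a>2$. Without the gap $\lambda_1>\lambda_2$ the limit may be non-Gaussian, even for independent matrices \cite[Example 4.15]{BQ}.

\smallskip

For bounded real variables, $\sum\beta(n)<\infty$ is enough for the CLT \cite{I62}. Nothing of the sort holds for matrices.

\begin{theo}\label{counter}
Let $(b_n)$ and $(\delta_n)$ be positive sequences with $n^{-1}\log b_n\to0$ and $\delta_n\to0$. There exists a stationary ergodic sequence in $SL_2(\R)$ with
$$
\|Y_0\|\le2\, ,\qquad\lambda_1=-\lambda_2\ge1/2\, ,\qquad\beta(n)\le b_n\ \text{ for every $n\ge1$}\, ,
$$
such that each of the two inequalities
$$
\P(S_n\le n/10)\ge\delta_n\, ,\qquad\inf_{c\in\R}\P(|S_n-c|\ge n\delta_n)\ge\frac1{200}
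$$
holds for infinitely many $n$.
\end{theo}

\noindent{\bf Remark.} Take $b_n=\exp(-n/\log(n+1))$ and $\delta_n=1/\log(n+1)$. Then $n^{-a}(S_n-c_n)$ is not tight, whatever the exponent $a<1$ and the centering $(c_n)$. We do not know whether such an example exists with an exponential mixing rate.

\section{Auxiliary results on the products}\label{Sec:aux}

In this section $(Y_n)$ is $\phi$-mixing and has a moment of order $1$. We take it to be the coordinate process on $\Omega:=G^\Z$, with shift $\theta$. For $a\le b$, let $A_{a,b}:=Y_b\cdots Y_{a+1}$ (the identity if $a=b$) and $S_{a,b}:=\log\|A_{a,b}\|$. Let
$$
H(\omega):=\big\{x\in\R^d\,:\,\limsup_n n^{-1}\log\|A_nx\|<\lambda\big\}\, .
$$
This subspace is a measurable function of $(Y_i)_{i\ge1}$, and $H\circ\theta=Y_1H$. By Oseledets' theorem, including the subexponential decay of angles (see \cite[Chapter 4]{Vi}), almost surely $H\ne\R^d$ and
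\begin{equation}\label{Osel}
n^{-1}\log\dist(A_nx,A_nH)\longrightarrow\lambda\qquad\text{for every $x\notin H$}\, .
\end{equation}

Let $\Gr_k$ be the Grassmannian of $k$-dimensional subspaces of $\R^d$. On $\Omega\times\Gr_k$, consider the homeomorphism $T(\omega,V):=(\theta\omega,Y_1V)$. For $t\ge0$, put $V_t:=A_tV$ and $\G_t:=\F_t\vee\sigma(V)$, so that $\G_t=T^{-t}\G_0$. We call a $T$-invariant probability $\Q$ on $\Omega\times\Gr_k$ \emph{admissible} if
\begin{itemize}
\item[(a)] its marginal on $\Omega$ is $\P$;
\item[(b)] $V\subset H(\omega)$ $\Q$-a.s.;
\item[(c)] for every $r\ge1$ and every measurable function $f$ of $(Y_i)_{i\ge r}$ with values in $[0,1]$, one has $|\E_\Q(f|\G_0)-\E(f)|\le\phi(r)$ $\Q$-a.s.
\end{itemize}
There is an admissible measure for $k=0$, and none for $k=d$. From now on $k$ is the largest dimension for which there is one, and $\Q$ is admissible in that dimension.

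For $x\notin V$ let $\ell_t(x):=\log\dist(A_tx,V_t)$. A matrix induces on a quotient space a map of no larger norm. Hence
\begin{equation}\label{trivial}
|\ell_t(x)-\ell_{t-1}(x)|\le X_t\, ,\qquad\ell_b(x)-\ell_a(x)\le S_{a,b}\, .
\end{equation}

\begin{prop}\label{growth}
Let $\eps,\delta>0$. For every large enough $m$, with $g:=[\sqrt m]$, and for every $\G_0$-measurable random vector $x\notin V$,
$$
\Q\big(\ell_m(x)-\ell_g(x)<(\lambda-\eps)(m-g)\,\big|\,\G_0\big)\le\delta\qquad\text{$\Q$-a.s.}
$$
\end{prop}

Large values of $X_t$ are handled by the next lemma. It is a form of the complete convergence theorem for $\phi$-mixing sequences (compare \cite{Pe}). A direct proof is given in Section \ref{Sec:inter}.

\begin{lem}\label{BK}
Assume a moment of order $p>1$. For every $\eps>0$ there exists $K>0$ such that
$$
\sum_{n\ge1}n^{p-2}\,\P\Big(\sum_{t=1}^n(X_t-K)^+>\eps n\Big)<\infty\, .
$$
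\end{lem}

For $m\ge1$, let $U_t^{(m)}:=S_{t-m,t}-S_{t-m,t-1}$. This is a function of $Y_{t-m+1},\dots,Y_t$, and
\begin{equation}\label{incr}
|U_t^{(m)}|\le X_t\, ,\qquad S_n=\sum_{t=1}^nU_t^{(t)}\, .
\end{equation}

\begin{prop}\label{local}
Assume a moment of order $2$ and $\lambda_1>\lambda_2$. Then $U_t^{(m)}$ converges almost surely to a limit $U_t$ as $m\to\infty$. Moreover, the variables $e_t(r):=\sup_{m\ge\max(r,1)}|U_t-U_t^{(m)}|$ satisfy
\begin{equation}\label{sum}
\sum_{j\ge0}\E\big((1+X_{-j})\,e_0(j/8)\big)<\infty\, .
\end{equation}
\end{prop}

Proposition \ref{local} is deduced from Theorem \ref{LD} in Section \ref{Sec:inter}. For independent matrices, a passage of this kind, from complete convergence to summable $L^1$ estimates on the increments, is carried out by Cuny, Dedecker and Jan \cite[Section 3]{CDJ}.

\medskip

\noindent{\bf Proof of Proposition \ref{growth}.} Suppose the statement false. There are then integers $m_j\to\infty$, $\G_0$-measurable vectors $x_j\notin V$, and events $E_j\in\G_0$ of positive probability with the following property. Writing $g_j:=[\sqrt{m_j}]$ and $\Q_j:=\Q(\cdot|E_j)$,
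\begin{equation}\label{absurd}
\Q_j\big(\ell_{m_j}(x_j)-\ell_{g_j}(x_j)<(\lambda-\eps)(m_j-g_j)\big)>\delta\, .
\end{equation}
We shall build an admissible measure in dimension $k+1$. Note that, by (c), for $r\ge1$,
\begin{equation}\label{close}
\text{the laws of $(Y_i)_{i\ge r}$ under $\Q_j$ and $\P$ are at distance at most $\phi(r)$.}
\end{equation}

\emph{Step 1: a limit measure.} Let ${\mathcal X}$ be the compact space of pairs $V\subset W$ in $\Gr_k\times\Gr_{k+1}$, and let $T$ act on $\Omega\times{\mathcal X}$ by $T(\omega,V,W):=(\theta\omega,Y_1V,Y_1W)$. Put $W_t:=V_t+\R A_tx_j$, which is $\G_t$-measurable. Let $\nu_j$ be the average, over $g_j\le t<m_j$, of the laws of $(\theta^t\omega,V_t,W_t)$ under $\Q_j$.

By \eqref{close}, for each fixed $r$ the law of $(Y_i)_{i\ge-r}$ under $\nu_j$ converges in total variation to its law under $\P$. Hence the marginals on $\Omega$ converge weakly to $\P$, and $(\nu_j)$ is tight. Passing to a subsequence, $\nu_j$ converges weakly to a probability $\nu$ with marginal $\P$. The distance between $\nu_j$ and its image by $T$ is at most $1/(m_j-g_j)$. Since $T$ is continuous, $\nu$ is $T$-invariant.

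\emph{Step 2: properties (b) and (c) pass to the limit.} Let $\eta>0$. By Lusin's theorem there is a compact set ${\mathcal K}$ of sequences $(Y_i)_{i\ge1}$, of probability at least $1-\eta$, on which $H$ is continuous. The set $\{(Y_i)_{i\ge1}\in{\mathcal K},\ V\subset H\}$ is closed. By (b) and \eqref{close}, its $\nu_j$-measure is at least $1-\eta-\phi(g_j)$. Its $\nu$-measure is therefore at least $1-\eta$. Thus $V\subset H$ $\nu$-a.s.

Let ${\mathcal H}:=\F_0\vee\sigma(V,W)$. Let $h\ge0$ be a bounded continuous function of $((Y_i)_{i\le0},V,W)$, and let $f$ be as in (c) and continuous. The variable $\one_{E_j}h(\theta^t\omega,V_t,W_t)$ is $\G_t$-measurable. Using (c) at time $t$ and averaging over $t$, we get
$$
\Big|\int h\,(f-\E(f))\,d\nu_j\Big|\le\phi(r)\int h\,d\nu_j\, .
$$
The same inequality then holds for $\nu$. It extends to measurable $h$ and $f$, by approximating them in $L^1(\nu)$ by continuous functions of the same variables with the same bounds. Hence
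\begin{equation}\label{cnu}
|\E_\nu(f|{\mathcal H})-\E(f)|\le\phi(r)\qquad\text{$\nu$-a.s.}
\end{equation}

\emph{Step 3: the mean growth on $W/V$.} For $x\in W\setminus V$, let
$$
\psi(\omega,V,W):=\log\frac{\dist(Y_1x,Y_1V)}{\dist(x,V)}\, .
$$
This function does not depend on $x$, it is continuous, and $|\psi|\le X_1$. Let $\psi_K:=\max(-K,\min(K,\psi))$, so that $\psi_K\le\psi+(X_1-K)^+$. Let $\Psi_j$ be the average of $\psi_K(\theta^t\omega,V_t,W_t)$ over $g_j\le t<m_j$. Then $|\Psi_j|\le K$ and
$$
\Psi_j\le\frac{\ell_{m_j}(x_j)-\ell_{g_j}(x_j)}{m_j-g_j}+\frac1{m_j-g_j}\sum_{t=g_j+1}^{m_j}(X_t-K)^+\, .
$$
By \eqref{close} and the ergodic theorem, the second term tends to $\E((X_0-K)^+)$ in $\Q_j$-probability. By \eqref{trivial} the first is at most $S_{g_j,m_j}/(m_j-g_j)$, which likewise tends to $\lambda$. By \eqref{absurd}, the first term is also smaller than $\lambda-\eps$ with probability at least $\delta$. It follows that
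$$
\int\psi_K\,d\nu=\lim_j\E_{\Q_j}(\Psi_j)\le\lambda-\eps\delta+\E((X_0-K)^+)\, .
$$
Letting $K\to\infty$, we obtain $\int\psi\,d\nu<\lambda$.

\emph{Step 4: conclusion.} Let $\chi$ be the $\nu$-a.s. limit of the Birkhoff averages of $\psi$, that is, $\chi=\lim n^{-1}\log\dist(A_nx,A_nV)$ for $x\in W\setminus V$. By Step 3, the invariant event $I:=\{\chi<\lambda\}$ has positive measure. If $W$ contains a vector $x\notin H$, then $\chi\ge\lambda$ by \eqref{Osel}, because $V\subset H$. So $W\subset H$ almost surely on $I$.

The variable $\chi$ is also the limit of the averages of $\psi\circ T^{-t}$, $t\ge1$, which are ${\mathcal H}$-measurable. Thus $I\in{\mathcal H}$ up to a null set, and \eqref{cnu} holds for $\nu(\cdot|I)$. The marginal of $\nu(\cdot|I)$ on $\Omega$ is invariant and absolutely continuous with respect to $\P$, so it equals $\P$ by ergodicity. The law of $(\omega,W)$ under $\nu(\cdot|I)$ is therefore admissible, which contradicts the choice of $k$. \hfill$\square$

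\section{A general result for functions of $\phi$-mixing sequences}\label{Sec:general}

We use two classical facts (see also \cite{Br}). First, if $Z$ is $\F_0$-measurable and $Z'$ is a function of $(Y_i)_{i\ge n}$, both being square integrable, then \cite{I62}
\begin{equation}\label{cov}
|\Cov(Z,Z')|\le2\,\phi(n)^{1/2}\big(\Var(Z)\Var(Z')\big)^{1/2}\, .
\end{equation}
Second, let $(Z_n)$ be a centered, square integrable, stationary real sequence whose $\phi$-mixing coefficients satisfy \eqref{rate}. Then, by Ibragimov's theorem \cite{I75}, $n^{-1}\Var(Z_1+\dots+Z_n)$ has a finite limit $\sigma^2$, and $n^{-1/2}(Z_1+\dots+Z_n)$ converges in distribution to ${\mathcal N}(0,\sigma^2)$.

The next proposition, proved in Section \ref{Sec:inter}, extends this theorem to functions of the whole past.

\begin{prop}\label{general}
Assume \eqref{rate} and $\E(X_0^2)<\infty$. Let $U_t^{(m)}=f_m(Y_{t-m+1},\dots,Y_t)$, for arbitrary measurable functions $f_m$. Assume that $|U_t^{(m)}|\le X_t$, that $U_t^{(m)}\to U_t$ almost surely, and that \eqref{sum} holds. Put $T_n:=\sum_{t=1}^n(U_t^{(t)}-\E(U_0))$. Then $n^{-1}\E(T_n^2)$ has a finite limit $\sigma^2$, and $n^{-1/2}T_n$ converges in distribution to ${\mathcal N}(0,\sigma^2)$.
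\end{prop}

\section{On the gluing of independent copies}\label{Sec:glue}

Theorem \ref{counter} is obtained by iterating a construction which inserts, at rare times, a rotation sending the unstable direction onto the stable one. This way of creating cancellations comes from the work of Ma\~n\'e and Bochi \cite{Bo}. The point here is that it costs very little in terms of $\beta$-mixing, however long the cancellations are.

Let $\Delta:=\mathrm{diag}(2,1/2)$, and let $(Y_t)$ be stationary and ergodic, with values in $\{\Delta\}\cup SO(2)$ and exponent $\lambda>0$. Oseledets' theorem gives two distinct lines, $u_t$ (a function of $(Y_i)_{i\le t}$) and $s_t$ (a function of $(Y_i)_{i>t}$), such that $u_t=Y_tu_{t-1}$ and $s_t=Y_ts_{t-1}$. Their vectors have exponents $\lambda$ and $-\lambda$ respectively. Let $\beta_*(n)$ be the $\beta$-mixing coefficients of $(Y_t,u_t,s_t)_{t\in\Z}$. We say that $(Y_t)$ belongs to the class ${\mathcal C}$ if $\lambda\ge1/2$ and $\beta_*(n)=O(e^{-cn})$ for some $c>0$.

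Let $(Y_t)$ be in ${\mathcal C}$. Let $1/\eps\ge4$ be an integer, and let $D$ be a positive multiple of $10$. To each $\tau\in\Z$ attach the following objects, all independent:
\begin{itemize}
\item a label, which declares $\tau$ a \emph{neutral mark} with probability $(1-\eps)/D$, a \emph{deep mark} with probability $\eps/D$, and unmarked otherwise;
\item a uniformly distributed rotation $k_\tau$;
\item a copy $(Y^\tau_t,u^\tau_t,s^\tau_t)_{t\in\Z}$ of $(Y_t,u_t,s_t)_{t\in\Z}$.
\end{itemize}
Let $\tau(t)$ be the last mark in $(-\infty,t]$. Put $Y'_t:=Y_t^{\tau(t)}$ if $t$ is unmarked, and $Y'_t:=k_t$ if $t$ is neutral. If $t$ is deep, let $Y'_t$ be the rotation of angle in $[0,\pi)$ sending $u_{t-1}^{\tau(t-1)}$ onto $s_t^t$. The sequence $(Y'_t)$ is stationary. The quantities attached to it carry a prime.

\begin{prop}\label{glue}
Assume that $\lambda-2\eps-2/D\ge1/2$.
\begin{itemize}
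\item[$(i)$] For every $n\ge1$, $\beta'(n)\le\min(\beta_*(n),\beta(n)+2\eps)$, and the laws of $(Y'_1,\dots,Y'_n)$ and $(Y_1,\dots,Y_n)$ are at distance at most $n/D$.
\item[$(ii)$] One has $\lambda'\ge\lambda-2\eps-2/D$, and $(Y'_t)$ belongs to ${\mathcal C}$.
\item[$(iii)$] Given $(Y_t)$ and $\eps$, for every large enough $D$,
$$
\P(S'_{3D}\le3D/10)\ge\frac\eps{200}\, ,\qquad\inf_{c\in\R}\P(|S'_{D/\eps}-c|\ge D/4)\ge\frac1{100}\, .
$$
\end{itemize}
\end{prop}

We shall need the following lemma, proved in Section \ref{Sec:inter}.

\begin{lem}\label{torus}
Let $M\in SL_2(\R)$, let $u,s$ be two lines, and let $B:=k'Mk$, where $k,k'$ are independent uniform rotations. The law of $(B^{-1}s,Bu)$ is at distance at most $3\|M\|^{-1/2}$ from the uniform law on pairs of lines.
\end{lem}

\noindent{\bf Proof of Proposition \ref{glue}.} Let us prove $(i)$. The second assertion is clear, since $[1,n]$ contains a mark with probability at most $n/D$.

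Condition on the labels. The conditional law of the past $(Y'_t)_{t\le0}$ depends only on the labels of index at most $0$. That of the future $(Y'_t)_{t\ge n}$ depends only on the labels of index at least $n$. These two families are independent. Hence $\beta'(n)$ is at most the mean distance between the conditional joint law and the product of its marginals.

That distance is $0$ if $[1,n-1]$ contains a mark. Otherwise, the only object used by both sides is the copy of index $\tau(0)$. The past uses it at times $t\le0$ and the future at times $t\ge n$ (recall that $u_{n-1}=Y_n^{-1}u_n$), so the distance is at most $\beta_*(n)$. If moreover $\tau(0)$ and the first mark in $[n,\infty)$ are both neutral, only the matrices of that copy are used, and the distance is at most $\beta(n)$. The probability that one of these two marks is deep is at most $2\eps$. This proves $(i)$. In particular $(Y'_t)$ is ergodic.

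\smallskip

Let us prove $(ii)$. Let $M_1,M_2,\dots$ be the products of the $Y'_t$ lying strictly between consecutive positive neutral marks. They are iid, and independent of the rotations $k^{(1)},k^{(2)},\dots$ at these marks. For a unit vector $v$, $\log\|M_jk^{(j)}\cdots M_1k^{(1)}v\|$ is thus a sum of $j$ iid terms of mean
$$
\E\int\log\|M_1w\|\,dw\ge\E(\log\|M_1\|)-\log2\, ,
$$
where $dw$ is the uniform probability on the unit circle. We always have $\log\|M_1\|\ge0$. With probability $1-\eps$ the mark following a neutral mark is neutral, and then $M_1$ is a product of consecutive terms of a single copy, of mean length $D-1$. Since $\E(S_n)\ge n\lambda$ by subadditivity, $\E(\log\|M_1\|)\ge(1-\eps)(D-1)\lambda$. Neutral marks have density $(1-\eps)/D$, and $\lambda\le\log2<1$. Hence
$$
\lambda'\ge(1-\eps)^2(1-1/D)\lambda-1/D\ge\lambda-2\eps-2/D\, .
$$

We now bound $\beta'_*(n)$. Let $J:=[(n-1)/9]$. Let $a$ be the first neutral mark in $[1,3J]$, and $b$ the last one in $(6J,9J]$. The event $E$ that both exist fails with a probability exponentially small in $J$. Put
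$$
{\mathcal P}:=(a,(Y'_t)_{t<a})\, ,\qquad{\mathcal Q}:=(b,(Y'_t)_{t>b})\, ,\qquad M:=Y'_{b-1}\cdots Y'_{a+1}\, ,
$$
each with a fixed conventional value when a mark it involves is missing. The variables ${\mathcal P}$ and ${\mathcal Q}$ are independent, being built from objects attached to disjoint sets of integers.

On $E$, the line $u'_{a-1}$ is a function of ${\mathcal P}$ and $s'_b$ is a function of ${\mathcal Q}$. With $B:=k_bMk_a$, we have $s'_{a-1}=B^{-1}s'_b$ and $u'_b=Bu'_{a-1}$. Given $({\mathcal P},{\mathcal Q},M)$, the rotations $k_a$ and $k_b$ are independent and uniform. By Lemma \ref{torus}, the joint law of $({\mathcal P},s'_{a-1})$ and $({\mathcal Q},u'_b)$ is at distance at most
$$
\eta:=\P(E^c)+3\,\E(\|M\|^{-1/2}\one_E)
$$
from a product measure. On $E$ these two variables determine $(Y'_t,u'_t,s'_t)$ for $t\le0$ and for $t\ge n$ respectively. A law at distance at most $\eta'$ from a product measure is at distance at most $3\eta'$ from the product of its own marginals. Hence $\beta'_*(n)\le3(\eta+\P(E^c))$.

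For $B\in SL_2(\R)$, let $\Xi(B):=\int\|Bw\|^{-1/2}dw\ge\|B\|^{-1/2}$. Since $\int\|Bw\|^{-2}dw=1$, Jensen's inequality gives $\Xi\le1$ and $\Xi(\Delta)<1$. The neutral marks cut $M$ into factors, and the mean of $\Xi(M)$ over the rotations at these marks is the product of the values of $\Xi$ on the factors. Divide $(3J,6J]$ into $J$ triples of consecutive integers. Independently, and with the same probability $q>0$, each triple consists of a neutral mark, an unmarked site carrying $\Delta$, and a neutral mark. Therefore
$$
\E(\|M\|^{-1/2}\one_E)\le(1-q+q\,\Xi(\Delta))^J\, ,
$$
and $(ii)$ follows.

\smallskip

Let us prove $(iii)$. Here $o(\cdot)$ is meant in probability. Suppose that $t$ is deep and is the only mark in $[t-\ell,t+\ell]$. Given the labels, the product over that interval has the law of $\Pi:=M_2RM_1$, where $M_1:=Y_{-1}\cdots Y_{-\ell}$, $M_2:=\tilde Y_\ell\cdots\tilde Y_1$ comes from an independent copy, and $Ru_{-1}=\tilde s_0$. Let $u$ and $s$ be unit vectors of $u_{-\ell-1}$ and $s_{-\ell-1}$. As $\ell\to\infty$,
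$$
\|\Pi u\|=e^{\lambda\ell+o(\ell)}e^{-\lambda\ell+o(\ell)}\, ,\qquad\|\Pi s\|\le\|M_2\|\,\|M_1s\|=e^{o(\ell)}\, .
$$
The angle between $u$ and $s$ is nonzero, and its law does not depend on $\ell$. Hence
\begin{equation}\label{cancel}
\log\|\Pi\|=o(\ell)\, .
\end{equation}

With a probability tending to $\eps e^{-3}/5>\eps/200$, the only mark in $[1,3D]$ is a deep mark $t$ with $|t-3D/2|\le D/10$. On that event, \eqref{cancel} with $\ell=7D/5-1$ gives $S'_{3D}\le(D/5+1)\log2+o(D)$. This proves the first inequality.

Now let $n:=D/\eps$. The number of marks in $[1,n]$ has mean $1/\eps$, which is fixed. Moreover $\max_{\ell\le n}\E|S_\ell-\ell\lambda|/D\to0$. So, if the labels determine a tight number of unmarked intervals in $[1,n]$, the log-norms of the products over them equal $\lambda$ times their lengths, with a total error $o(D)$.

With a probability tending to $e^{-1}$ there is no deep mark in $[1,n]$. In that case $S'_n$ is at least the sum of the log-norms over the maximal unmarked intervals, plus one term $\log|\cos\vartheta|$, with $\vartheta$ uniform, for each mark. Hence $S'_n\ge\lambda n-o(D)$.

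With a probability whose lower limit is at least $(1-2\eps)e^{-3}>1/50$, there is exactly one deep mark $t$ in $[1,n]$, it lies in $(D,n-D]$, and it is the only mark in $[t-D,t+D]$. In that case, \eqref{cancel} and submultiplicativity give $S'_n\le\lambda(n-2D)+o(D)$. Since $2\lambda\ge1$, the second inequality follows. \hfill$\square$

\section{Proofs of Theorems \ref{LD}, \ref{CLT} and \ref{counter}}\label{Sec:proofs}

\subsection{Proof of Theorem \ref{LD}}
Item $(ii)$ follows from $(i)$ with $K\ge\|X_0\|_\infty$, and $(iii)$ follows from $(i)$ and Lemma \ref{BK}. By (a), it is enough to prove $(i)$ under the measure $\Q$ of Section \ref{Sec:aux}.

Since $k<d$, we may choose a unit vector $x$ orthogonal to $V$ and depending measurably on $V$. Write $\ell_t:=\ell_t(x)$. Then $\ell_0=0$, and $\ell_n\le S_n$ by \eqref{trivial}. Let $\delta>0$, let $m$ be large and $g:=[\sqrt m]$. Call the block $(jm,(j+1)m]$ \emph{bad} if
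$$
\ell_{(j+1)m}-\ell_{jm+g}<(\lambda-\eps)(m-g)\quad\text{or}\quad S_{jm+g,(j+1)m}>(\lambda+\eps)(m-g)\, ,
$$
and \emph{good} otherwise. This event belongs to $\G_{(j+1)m}$.

Given $\G_{jm}$, the first inequality has probability at most $\delta$. This is Proposition \ref{growth}, shifted by $jm$ and applied to the $\G_{jm}$-measurable vector $A_{jm}x$. By (c), the second has conditional probability at most $\phi(g)+\P(S_{m-g}>(\lambda+\eps)(m-g))$, which is less than $\delta$ for $m$ large. Let $J:=[n/m]$. By the Azuma--Hoeffding inequality, outside an event of probability at most $\exp(-2\delta^2J)$, at most $3\delta J$ of the first $J$ blocks are bad.

Assume that this is so. Let ${\mathcal U}$ be what remains of $[1,n]$ after removing the last $m-g$ points of each good block among the first $J$. Then $|{\mathcal U}|\le(3\delta+g/m)n+m$. By \eqref{trivial} and submultiplicativity,
$$
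(\lambda-\eps)(n-|{\mathcal U}|)-\sum_{t\in{\mathcal U}}X_t\le\ell_n\le S_n\le(\lambda+\eps)(n-|{\mathcal U}|)+\sum_{t\in{\mathcal U}}X_t\, .
$$
Consequently
$$
|S_n-n\lambda|\le\eps n+(|\lambda|+K)|{\mathcal U}|+\sum_{t=1}^n(X_t-K)^+\, .
$$
Choose $\delta$, and then $m$, so that $(|\lambda|+K)(3\delta+g/m)\le\eps/2$. For large $n$ the middle term is at most $\eps n$, and we obtain $(i)$ with $2\eps$ in place of $\eps$. \hfill$\square$

\subsection{Proof of Theorem \ref{CLT}}
By \eqref{incr} and Proposition \ref{local}, Proposition \ref{general} applies, with $T_n=S_n-n\E(U_0)$. It gives in particular $S_n/n\to\E(U_0)$ in $L^2$, so that $\E(U_0)=\lambda$. \hfill$\square$

\subsection{Proof of Theorem \ref{counter}}
Replacing $b_n$ by $\min(b_n,1/n)$, we may assume that $b_n\to0$. We construct sequences $Y^{[k]}$ in ${\mathcal C}$ such that
$$
\beta^{[k]}(n)\le(1-2^{-k})b_n\ \text{ for all $n\ge1$}\, ,\qquad\lambda^{[k]}\ge\log2-(1-2^{-k})/10\, .
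$$
Let $Y^{[0]}$ be constant, equal to $\Delta$. Suppose $Y^{[k-1]}$ constructed. Since $(b_n)$ is subexponential, there exists $g_k$ such that $\beta_*^{[k-1]}(n)\le b_n/2$ for $n\ge g_k$. Choose $\eps_k$, the inverse of an integer, such that
$$
\eps_k\le2^{-k}/40\, ,\qquad2\eps_k\le2^{-k}\min_{n\le g_k}b_n\, .
$$
Next choose $D_k\ge40\cdot2^k$ so large that Proposition \ref{glue}$(iii)$ applies, and that, with $n_j:=D_j/\eps_j$,
$$
\delta_n\le\eps_k/400\ \text{ for $n\ge D_k$}\, ,\qquad n_j/D_k\le2^{-k}\eps_j/400\ \text{ for $1\le j<k$}\, .
$$
Let $Y^{[k]}$ be obtained from $Y^{[k-1]}$ by gluing with parameters $\eps_k$ and $D_k$. Items $(i)$ and $(ii)$ of Proposition \ref{glue} show that it has the required properties.

By $(i)$, the finite-dimensional laws of $Y^{[k]}$ converge in total variation to those of a stationary sequence $(Y_t)$ in $\{\Delta\}\cup SO(2)$. The coefficient $\beta(n)$ is the supremum of the same quantity over finite portions of the past and of the future. Hence $\beta(n)\le b_n$, and $(Y_t)$ is ergodic. Also $\E(S_n)=\lim_k\E(S_n^{[k]})\ge n/2$ for every $n$, so that $\lambda\ge1/2$.

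Finally, the laws of $(Y_t)$ and $Y^{[k]}$ on $[1,n_k]$ are at distance at most $\eps_k/400$, and $3D_k\le n_k$. By $(iii)$,
$$
\P(S_{3D_k}\le3D_k/10)\ge\frac{\eps_k}{400}\ge\delta_{3D_k}\, ,\qquad\inf_c\P(|S_{n_k}-c|\ge D_k/4)\ge\frac1{200}\, .
$$
Since $D_k/4=\eps_kn_k/4\ge n_k\delta_{n_k}$, the proof is complete. \hfill$\square$

\section{Proofs of the intermediate results}\label{Sec:inter}

\subsection{Proof of Lemma \ref{BK}}
Fix $g$ with $\phi(g)\le1/4$. For $i\ge0$, let $\pi_i:=\P(X_0>2^i)$; indices with $\pi_i=0$ may be ignored. Let $\tau_1$ be the first $t\ge1$ with $X_t>2^i$, and $\tau_{j+1}$ the first such $t\ge\tau_j+g$. Let $N_i$ be the number of $j$ with $\tau_j\le n$. At most $gN_i$ integers $t\in[1,n]$ satisfy $X_t>2^i$.

Let $B_j$ be the indicator of $\{\tau_{j+1}-\tau_j\ge1/(4\pi_i)\}$. We have $\P(B_j=0|\F_{\tau_j})\le\phi(g)+1/4\le1/2$, so that $\E(e^{-B_j}|\F_{\tau_j})\le e^{-1/3}$. If $N_i\ge l+1$, then $\tau_1\le n$ and $B_1+\dots+B_l\le4n\pi_i$. Hence $\P(N_i\ge l+1)\le n\pi_ie^{4n\pi_i-l/3}$. The variable $R_i:=(N_i-12n\pi_i)^+$ therefore satisfies
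$$
\P(R_i>y)\le n\pi_i\,e^{(1-y)/3}\qquad(y\ge0)\, .
$$

Take $K=2^{i_0}$, with $12g\sum_{i\ge i_0}2^i\pi_i\le\eps/2$. If $\max_{1\le t\le n}X_t\le n$, then
$$
\sum_{t=1}^n(X_t-K)^+\le g\sum_{K\le2^i\le n}2^iN_i\le\frac{\eps n}2+g\sum_{2^i\le n}2^iR_i\, .
$$
Since $\sum_{2^i\le n}2^{i/2}\le4\sqrt n$, the last term is at most $\eps n/2$ unless $R_i>c(n/2^i)^{1/2}$ for some $i$, where $c:=\eps/(8g)$. The probability in the lemma is thus at most
$$
n\,\P(X_0>n)+2n\sum_{2^i\le n}\pi_i\exp\big(-c(n/2^i)^{1/2}/3\big)\, .
$$
Multiplying by $n^{p-2}$ and summing over $n$, we get at most a constant times $\E(X_0^p)+\sum_i2^{ip}\pi_i$, which is finite. \hfill$\square$

\subsection{Proof of Proposition \ref{local}}
Let $\gamma:=\lambda_1-\lambda_2$ and $\eps:=\gamma/14$. Let $K$ be given by Lemma \ref{BK} for $p=2$ and $\eps/8$. Put $Z_t:=(X_t-K)^+$ and $Z(t,l):=Z_t+Z_{t-1}+\dots+Z_{t-l}$. Let $\kappa_1\ge\dots\ge\kappa_d$ denote the singular values, and let
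$$
\Gamma(M):=\log\frac{\kappa_1(M)}{\kappa_2(M)}=2\log\|M\|-\log\|\wedge^2M\|\, .
$$
Define $\Lambda_t$, $L'_t$ and $L''_t$ as the smallest integers $n\ge1$ such that, for every $l\ge n$, respectively
$$
Z(t,l)\le\eps l/2\, ,\qquad Z(t,l)\le\eps l\, ,\qquad\Gamma(A_{t-l,t-1})\ge(\gamma-\eps)l-4Z(t,l)\, .
$$
Put $L_t:=\max(L'_t,L''_t)$. We first show that
\begin{equation}\label{XL}
\E\big((1+X_0)L_0\big)<\infty\, .
\end{equation}

Apply Theorem \ref{LD}$(i)$, with $\eps/4$, to $(Y_t)$ with the constant $K$ and to $(\wedge^2Y_t)$ with the constant $2K$. Since $\log N(\wedge^2Y_t)\le2X_t$, the third inequality above fails with a probability exponentially small in $l$. Hence $L''_0$ has moments of all orders, and $\E((1+X_0)L''_0)<\infty$.

Let $F_i$ be the event that $Z(0,l)>\eps l/2$ for some $l\in[2^i,2^{i+1})$. Then $\Lambda_0\le1+\sum_i2^{i+1}\one_{F_i}$. For each $n\in[2^{i+1},2^{i+2})$, we have $\P(F_i)\le\P(Z_1+\dots+Z_n>\eps n/8)$. By the choice of $K$, $\E(\Lambda_0)<\infty$, and so $\E(L'_0)<\infty$.

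If $j\ge1$ and $L'_{-j}>j$, there exists $l\ge j$ such that $Z(0,j+l)\ge Z(-j,l)>\eps l\ge\eps(j+l)/2$. This forces $\Lambda_0>j$. By stationarity,
$$
\E\big(Z_0(L'_0-1)\big)=\E\Big(\sum_{j\ge1}Z_{-j}\one_{\{L'_{-j}>j\}}\Big)\le\E\big(Z(0,\Lambda_0)\big)\le\frac\eps2\,\E(\Lambda_0)\, .
$$
Since $X_0\le K+Z_0$, \eqref{XL} follows.

Next we use the elementary estimate behind the avalanche principle of Goldstein and Schlag \cite{GSc}. Write $M=\kappa_1wv^{\mathsf T}+M'$, with unit vectors $v,w$ and $\|M'\|=\kappa_2$. For $B,B'\in G$,
$$
\Big|\frac{\|BMB'\|}{\kappa_1\|Bw\|\,\|B'^{\mathsf T}v\|}-1\Big|\le\zeta:=N(B)^2N(B')^2e^{-\Gamma(M)}\, .
$$
The same bound holds when $B$ or $B'$ is replaced by the identity. So, if $\zeta\le1/2$,
$$
\big|\log\|BMB'\|-\log\|MB'\|-\log\|BM\|+\log\|M\|\,\big|\le6\zeta\, .
$$
For $B=Y_t$, $M=A_{t-m,t-1}$ and $B'=Y_{t-m}$, the left side is $|U_t^{(m+1)}-U_t^{(m)}|$. If $m\ge L_t$, then
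$$
\log\zeta\le4K+2\eps m-(\gamma-\eps)m+4\eps m=4K-\gamma m/2\, .
$$
For the finitely many $m$ such that $e^{4K-\gamma m/2}>1/2$, we use instead $|U_t^{(m+1)}-U_t^{(m)}|\le2X_t\le2K+2\eps m$. Thus there is a constant $C$ such that $|U_t^{(m+1)}-U_t^{(m)}|\le Ce^{-\gamma m/2}$ for all $m\ge L_t$. The limit $U_t$ exists, and
$$
e_0(r)\le2X_0\one_{\{L_0>r\}}+C'e^{-\gamma r/2}\, .
$$
Finally $\sum_{j=0}^{8L_0}(1+X_{-j})\le(8L_0+1)(1+K)+8\eps L_0$, so that \eqref{sum} follows from \eqref{XL}. \hfill$\square$

\subsection{Proof of Proposition \ref{general}}
Below, $C$ does not depend on $m$ or $n$. Put
$$
\eta_m^2:=\sum_{j\ge0}\E\big((1+X_{-j})\,e_0(\max(m,j/8))\big)\, .
$$
By \eqref{sum} and dominated convergence, $\eta_m\to0$. Let $h_t:=U_t-U_t^{(m)}$, and $h_I:=\sum_{t\in I}h_t$ for an interval $I$. Note that $|h_t|\le e_t(m)\le2X_t$. We claim that
\begin{equation}\label{var}
\Var(h_{[1,n]})\le C\eta_m^2\,n\, .
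\end{equation}
By the binary expansion of $n$ and the triangle inequality, it is enough to show that $v_l:=2^{-l}\Var(h_{[1,2^l]})\le C\eta_m^2$.

The dyadic intervals of level $i$ are the sets $(a2^i,(a+1)2^i]$. Write $I\sim J$ if $I$ and $J$ are dyadic intervals of the same level, $I$ is on the left of $J$, they are not adjacent, and their parents are adjacent. Every pair $(s,t)$ in $[1,2^l]^2$ with $t-s\ge2$ lies in exactly one such $I\times J$. At level $i<l$ there are at most $2\cdot2^{l-i}$ pairs $I\sim J$ inside $[1,2^l]$. The pairs $(s,t)$ with $|t-s|\le1$ contribute at most $3\cdot2^l\E(h_0^2)\le6\cdot2^l\eta_m^2$ to the variance.

Let $I\sim J$ be of level $i$, and let $r_i:=\lceil2^{i-1}\rceil$. For $t\in J$, write $h_t=h'_t+h''_t$, where
$$
h'_t:=U_t^{(\max(m,r_i))}-U_t^{(m)}\, ,\qquad h''_t:=U_t-U_t^{(\max(m,r_i))}\, .
$$
If $s\le t$ belongs to $I\cup J$, then $t-s<4\cdot2^i\le8r_i$, and so $|h''_t|\le e_t(\max(m,(t-s)/8))$. This has two consequences. First, for $s\in I$,
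$$
|\Cov(h_s,h''_t)|\le2(1+\E(X_0))\,\E\big((1+X_s)\,e_t(\max(m,(t-s)/8))\big)\, ,
$$
so that the sum of the $|\Cov(h_I,h''_J)|$ over all pairs of all levels is at most $C2^l\eta_m^2$. Second,
$$
\E\big((h''_J)^2\big)\le4\sum_{s,t\in J,\ s\le t}\E(X_s|h''_t|)\le4\cdot2^i\eta_m^2\, .
$$

The variable $h'_J$ vanishes if $r_i\le m$. Otherwise it is a function of the $Y_j$ with $j\ge\min J-r_i+1\ge\max I+r_i$. By \eqref{cov},
$$
|\Cov(h_I,h'_J)|\le2\,\phi(r_i)^{1/2}\,2^i\sqrt{v_i}\,(\sqrt{v_i}+2\eta_m)\, .
$$
Adding up these estimates, we obtain
$$
v_l\le C\eta_m^2+C\sum_{i<l}\phi(r_i)^{1/2}(v_i+\eta_m^2)\, .
$$
By induction, $v_l+\eta_m^2\le(C+1)\eta_m^2\prod_{i<l}(1+C\phi(r_i)^{1/2})$. The product is bounded by \eqref{rate}, and \eqref{var} is proved.

For fixed $m$, the $\phi$-mixing coefficients of $(U_t^{(m)})_t$ satisfy \eqref{rate}. Ibragimov's theorem gives the CLT for its centered sums, with a limiting variance $\sigma_m^2$. By \eqref{var}, all the limit points of $(n^{-1}\Var(U_1+\dots+U_n))^{1/2}$ are within $C\eta_m$ of $\sigma_m$. Hence this sequence converges to $\sigma:=\lim\sigma_m$. By \eqref{var} again, $n^{-1/2}\sum_{t=1}^n(U_t-\E(U_0))$ converges in distribution to ${\mathcal N}(0,\sigma^2)$. It remains to observe that
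$$
\E\Big(\Big(\sum_{t=1}^n(U_t-U_t^{(t)})\Big)^2\Big)\le4\sum_{t=1}^n\sum_{s=1}^t\E(X_se_t(t))\le4\sum_{t=1}^n\eta_t^2=o(n)\, .\qquad\square
$$

\subsection{Proof of Lemma \ref{torus}}
We may assume that $M=\mathrm{diag}(\rho,1/\rho)$ with $\rho>9$. Identify lines with angles in $\R/\pi\Z$. Then $M$ acts by the map $f$ defined by $\tan f(x)=\rho^{-2}\tan x$. The angles $x:=ku$ and $y:=k'^{-1}s$ are independent and uniform, and
$$
(B^{-1}s,Bu)=(u,s)+\Phi(x,y)\, ,\qquad\Phi(x,y):=(f^{-1}(y)-x,\ f(x)-y)\, .
$$
Consider the arcs $O_1:=\{|\cos x|\ge\rho^{-1/2}\}$ and $O_2:=\{|\sin y|\ge\rho^{-1/2}\}$. Their complements are arcs of length between $2\rho^{-1/2}$ and $\pi\rho^{-1/2}$. The map $f$ on $O_1$ and the map $f^{-1}$ on $O_2$ have derivatives in $(0,1/\rho]$, and images of length at most $2\rho^{-3/2}$.

The map $\Phi$ is injective on $O:=O_1\times O_2$. Indeed, if $\Phi(x,y)=\Phi(x',y')$, then $\dist(x,x')=\dist(f^{-1}(y),f^{-1}(y'))$ and $\dist(y,y')=\dist(f(x),f(x'))$. Both distances are at most $2\rho^{-3/2}$, so the short arcs joining $x$ to $x'$ and $y$ to $y'$ lie in $O_1$ and $O_2$. Hence $\dist(x,x')\le\rho^{-1}\dist(y,y')\le\rho^{-2}\dist(x,x')$, and both distances vanish.

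The Jacobian of $\Phi$ on $O$ lies in $[1-\rho^{-2},1]$. The law of $\Phi(x,y)$ therefore dominates the uniform measure on $\Phi(O)$, a set of measure at least $(1-\rho^{-2})(1-2\rho^{-1/2})\ge1-3\rho^{-1/2}$. \hfill$\square$

\section{Extension of the results}\label{Sec:ext}

\subsection{Other singular values}
We have $\log\kappa_i(A_n)=\log\|\wedge^iA_n\|-\log\|\wedge^{i-1}A_n\|$. Applying Theorem \ref{LD} to the exterior powers, we see that items $(ii)$ and $(iii)$ hold for $\log\kappa_i(A_n)-n\lambda_i$, for every $i$.

Under the hypotheses of Theorem \ref{CLT}, suppose that $\lambda_1>\dots>\lambda_d$. Proposition \ref{local} applies to $\wedge^iY_t$ for $i<d$, and its conclusion is trivial for $i=d$. Up to a constant factor, any linear combination of the corresponding increments satisfies the hypotheses of Proposition \ref{general}. Hence the vector $n^{-1/2}(\log\kappa_i(A_n)-n\lambda_i)_{1\le i\le d}$ converges in distribution to a centered Gaussian vector.

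\subsection{Action on a vector}
If $\lambda_1>\lambda_2$, the most expanded direction of $A_n$ converges almost surely to $H^\perp$, by Oseledets' theorem. Thus $\liminf\|A_nx\|/\|A_n\|\ge\dist(x,H)$. The convergence in distribution in Theorem \ref{CLT} then holds for $\log\|A_nx\|$ whenever $\P(x\in H)=0$. By Fubini's theorem, this is the case for Lebesgue almost every $x$.

\subsection{Reversal of time}
The $\phi$-mixing property is not symmetric in time. However, Theorems \ref{LD} and \ref{CLT} remain true if it is imposed on $(Y_{-n})$ instead of $(Y_n)$. It suffices to apply them to the transposed sequence $(Y_{-n}^{\mathsf T})$, whose $n$-th product is the transpose of $Y_{-1}\cdots Y_{-n}$, and to use stationarity.

\end{document}
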